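\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newenvironment{Proof}{\removelastskip\par\medskip
\noindent{\em Proof.}
\rm}{\penalty-20\null\hfill$\square$\par\medbreak}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}

\begin{document}
\title{Modularity and rigidity of Calabi-Yau threefolds\\ with nodal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the modularity theorem for rigid Calabi-Yau
threefolds. A Calabi-Yau threefold over $\Q$ with good reduction at $2$
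and at most one node modulo every other prime carries a weight $4$
newform only if it is rigid, and the level is then the product of the
bad primes. The same method gives a Noether-Lefschetz type theorem over
$\Z$ for hypersurfaces.
\end{abstract}

\section{Introduction}

Let $X$ be a Calabi-Yau threefold over $\Q$, that is, a smooth,
projective, geometrically connected threefold with
\begin{enumerate}
\item $h^{0,1}(X)=h^{0,2}(X)=0$, and
\item trivial canonical bundle.
\end{enumerate}
One calls $X$ rigid when $h^{2,1}(X)=0$. For a prime $\ell$, put
$$V_\ell(X)=H^3_{\textrm{\'et}}(X_{\bar\Q},\Q_\ell),$$
and let $P_q(X,T)$ be the characteristic polynomial of geometric
Frobenius on this space at a good prime $q\neq\ell$.

Let $f=\sum a_me^{2\pi imz}$ be a weight $4$ newform on $\Gamma_0(N)$
with rational coefficients. We say that $f$ {\it occurs} in $X$ if
$$T^2-a_qT+q^3\quad\textrm{divides}\quad P_q(X,T)$$
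for all but finitely many $q$. We call $X$ {\it modular} if some such
$f$ occurs in it. For this it is enough that the representation
$V_\ell(f)$ attached to $f$ be a constituent of $V_\ell(X)$ for one
$\ell$.

Dieulefait and Manoharmayum~\cite{DM} showed that a rigid $X$ is modular
under conditions at a few small primes. Once Serre's conjecture had been
proved~\cite{KW}, these conditions were removed
(\cite{D-epi},~\cite{GY}). Two questions were left over.

The first, raised in~\cite{DM}, is how to read the level from the bad
fibres of $X$. The exponents in $N$ are bounded, and the level of a
given rigid $X$ can be found by counting points at good primes
(\cite{D-level}), but this does not say which degenerations contribute
to it.

The second is how far modularity goes beyond the rigid case. Many
non-rigid modular threefolds are known (\cite{Meyer}). They are sought
in string theory as rank two attractors, by looking for exactly the
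factorization above (\cite{CDES}; see \cite{Dum} for a recent proof of
modularity).

We answer both questions for the mildest degenerations. We say that $X$
has {\it reduction with $k$ nodes} at an odd prime $p$ if it has a flat
projective model over $\Z_p$ whose geometric special fibre is smooth
apart from $k$ ordinary double points. The model need not be regular.
Our main result is the following:

\begin{theorem}\label{main}
Let $X$ be a Calabi-Yau threefold over $\Q$. Suppose that $X$ has good
reduction at $2$, and reduction with at most one node at every odd
prime. Then $X$ is modular if and only if it is rigid. In that case, the
level is the product of the primes of bad reduction.
\end{theorem}

Neither the number of bad primes nor $h^{2,1}(X)$ is restricted. The
hypothesis holds for a positive proportion of quintic threefolds,
including all those with odd squarefree discriminant. The theorem rests
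on a statement about one prime at a time.

\begin{theorem}\label{level}
Let $f$ be a newform of level $N$ occurring in a Calabi-Yau threefold
$X$ over $\Q$. Let $p$ be an odd prime at which $X$ has reduction with
$k\geq 1$ nodes.
\begin{enumerate}
\item If $X$ is rigid, or if $k=1$, then $p$ divides $N$ exactly once.
\item If $k=1$, every constituent of $V_\ell(X)$ other than $V_\ell(f)$
is unramified at $p$ when $\ell\neq p$, and crystalline at $p$ when
$\ell=p$.
\end{enumerate}
\end{theorem}

The method is not confined to Calabi-Yau varieties. Recall that the
algebraic intermediate Jacobian of a variety of dimension $2r+1$ is the
image, under the Abel-Jacobi map, of the algebraically trivial
$r$-cycles over $\C$.

\begin{theorem}\label{NL}
Let $X\subset\mathbb{P}^{n+1}_\Q$ be a smooth hypersurface of dimension
$n\geq2$, defined by a primitive integral form of degree $d\geq n+2$.
Suppose that its reduction is smooth at the primes $p\leq n+1$, and has
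at most $d-n-1$ singular points, all nodes, at every other prime.
\begin{enumerate}
\item If $n$ is odd, the algebraic intermediate Jacobian of $X$ is zero.
\item If $n$ is even, $G_\Q$ fixes the class of every algebraic cycle on
$X_{\bar\Q}$.
\end{enumerate}
\end{theorem}

For a very general complex hypersurface, the first statement is due to
Griffiths~\cite{Gri}, and comes from the monodromy of a Lefschetz
pencil. Hilbert irreducibility carries such statements to most
hypersurfaces over $\Q$ (see~\cite{Ter}), without saying to which. Here
$\mathrm{Spec}\,\Z$ plays the part of the pencil. In dimension zero this
is the familiar use of Minkowski's theorem on polynomials with at most
one double root modulo each prime (see~\cite{Osa}). In odd dimension we
use the theorems of Fontaine (\cite{F1},~\cite{F2}; see also
Abrashkin~\cite{Abr}) in its place.

The local input is that a holomorphic form of top degree which does not
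vanish at a node has a non-zero period on the vanishing cycle. This is
classical over $\C$. We prove it $p$-adically, and deduce that the
ramification must fall on the part of the cohomology which carries the
holomorphic forms.

\begin{remark}
These results fall short of the main open problems of the subject. They
give no correspondence between a rigid $X$ and a Kuga-Sato variety, and
they do not decide which newforms occur in Calabi-Yau threefolds. We
also expect $V_\ell(X)$ to be irreducible under the hypothesis of
Theorem~\ref{main}, but we cannot prove this. The argument at $p$ uses
$\ell=p$, and an arbitrary constituent is not known to lie in a
compatible system.
\end{remark}

\section{Ramification of $p$-adic representations}

In this section $K$ is a finite unramified extension of $\Q_p$, with
integers $\OO$ and valuation $v$, where $v(p)=1$. We let $X$ be a smooth
projective variety over $K$ of dimension $n\geq2$. We fix a flat
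projective model $\X$ over $\OO$ whose geometric special fibre $X_0$ is
smooth apart from $k$ nodes, and we put
$H_\ell=H^n_{\textrm{\'et}}(X_{\bar K},\Q_\ell)$. We work under the
following:

\begin{assumption}\label{ass}
$X$ is a Calabi-Yau threefold or a hypersurface in projective space.
Either $p>n+1$, or $p=n=3$.
\end{assumption}

Our conclusions are insensitive to unramified extensions of $K$. Since
$p$ is odd, we may therefore suppose that every node $x$ is rational,
and that
\begin{equation}\label{morse}
\widehat{\OO}_{\X,x}\cong
\OO[[x_0,\dots,x_n]]/(x_0^2+\dots+x_n^2-t_x),\qquad 0\neq t_x\in p\OO
\end{equation}
(\cite{SGA}, Expos\'e XV, 1.3). Call $x$ {\it active} if $n$ is odd or
$v(t_x)$ is odd.

For a de Rham representation $U$ of $G_K$, put
$D(U)=D_{\mathrm{pst}}(U)\otimes_{\Q_p^{nr}}\C_p$. This is a
Weil-Deligne representation. It is also identified with
$D_{\dR}(U)\otimes_K\C_p$, and so has a Hodge filtration. The functors
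$D$ and $\Fil^iD$ are exact, and $U$ is crystalline if and only if
inertia acts trivially on $D(U)$ and the monodromy operator vanishes.

By the {\it weights} of $D(U)$ we always mean the weights of the
eigenvalues of Frobenius, which will be Weil numbers in every case we
meet. Let $D(U)^\flat$ be the largest subrepresentation of the Weil
group which is unramified and has weights at most $n$, and put
$$D(U)^\sharp=D(U)/D(U)^\flat.$$
Inertia acts through a finite quotient, so $D(U)^\flat$ is a functorial
direct summand for the Weil group. Hence $U\mapsto D(U)^\sharp$ is
exact.

\subsection{}

We begin with an upper bound for $D(H_p)^\sharp$.

\begin{lemma}\label{PL}
\begin{enumerate}
\item For $\ell\neq p$, the inertia invariants have codimension at most
$k$ in $H_\ell$. If $n$ is odd, inertia acts unipotently.
\item The weights of $D(H_p)$ lie in $\{n-1,n,n+1\}$, and the dimension
of $D(H_p)^\sharp$ is at most the number of active nodes.
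\end{enumerate}
\end{lemma}

\begin{Proof}
By \cite{SGA}, Expos\'e XV, there is an equivariant exact sequence
$$H^n(X_0,\Q_\ell)\longrightarrow H_\ell\longrightarrow
\bigoplus_x\Phi_x,$$
where $\Phi_x$ is the one dimensional middle cohomology of the affine
quadric $\sum x_i^2=t_x$. For $n$ odd, $\Phi_x$ is unramified of weight
$n+1$. For $n$ even, it has weight $n$, and is ramified exactly when
$v(t_x)$ is odd. The first term is unramified, and has weights at most
$n$ by~\cite{Del}. This proves (1). It also proves the analogue of (2)
for the Weil-Deligne representation of $H_\ell$, the lower bound on the
weights coming from Poincar\'e duality.

Now let $\sigma$ be an element of the Weil group of non-negative degree.
For any proper smooth variety over $K$, the alternating sum of the
traces of $\sigma$ on the $\ell$-adic cohomology is an integer, and it
equals the corresponding sum for $D_{\mathrm{pst}}$ of the $p$-adic
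cohomology (Ochiai~\cite{Och}). Under Assumption~\ref{ass}, the
cohomology in each degree other than $n$ is zero or a Tate twist of a
rational representation with finite image, the same one for every
$\ell$. So $H_\ell$ and $D(H_p)$ have the same traces, and (2) follows.
\end{Proof}

\subsection{}

To bound $D(H_p)^\sharp$ from below, we restrict cohomology classes to a
small affinoid near each node. We need Hyodo-Kato cohomology for dagger
(that is, overconvergent) spaces. This was constructed by
Gro\ss e-Kl\"onne~\cite{GK} in the semistable case, and by Colmez and
Nizio\l\ in general (\cite{CN1}; \cite{CN2}, Sections 4 and 6). We use
the following properties.

\begin{theorem}\label{HK}
To a smooth quasi-compact dagger space $Y$ over $K$ one can attach,
functorially, $(\varphi,N,G_K)$-modules $H^i_{\HK}(Y)$ over $\Q_p^{nr}$
and isomorphisms
$$H^i_{\HK}(Y)\otimes\C_p\cong H^i_{\dR}(Y)\otimes_K\C_p,$$
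such that:
\begin{itemize}
\item if $Y$ is proper, $H^i_{\HK}(Y)$ is isomorphic to
$D_{\mathrm{pst}}(H^i_{\textrm{\rm\'et}}(Y_{\bar K},\Q_p))$, compatibly
with the Hodge filtrations;
\item if $Y$ is the generic fibre of a smooth weak formal scheme over
$\OO$ with special fibre $Y_0$, then
$H^i_{\HK}(Y)=H^i_{\mathrm{rig}}(Y_0/K)\otimes_K\Q_p^{nr}$.
\end{itemize}
\end{theorem}

We use this to identify $D(H_p)$ with $H^n_{\dR}(X)\otimes\C_p$. Then
$\Fil^nD(H_p)$ is spanned by the global sections of the dualizing sheaf
$\omega_{\X/\OO}$. In the coordinates~(\ref{morse}), such a section has
the form
$$\omega=u(x_0,\dots,x_n)\,\frac{dx_1\wedge\dots\wedge dx_n}{2x_0},
\qquad u=\sum_\beta u_\beta x^\beta\in\OO[[x_0,\dots,x_n]].$$
We write $\omega(x)$ for the class of $u(0)$ modulo $p$.

\begin{lemma}\label{period}
For each active node $x$ there is a linear form $r_x$ on $D(H_p)$ which
vanishes on $D(H_p)^\flat$, and which satisfies
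$$r_x(\omega)\in\OO,\qquad r_x(\omega)\equiv\omega(x)\pmod p$$
for every $\omega\in H^0(\X,\omega_{\X/\OO})$.
\end{lemma}

\begin{Proof}
Write $t=t_x$. By~(\ref{morse}), the points of $X$ which reduce to $x$
form the quadric $\sum x_i^2=t$ in the open unit polydisc. Let $A$ be
the affinoid in it defined by $|x_i|^2\leq|t|$ for all $i$. As $|t|<1$,
it inherits a dagger structure, and $A\to X$ is a morphism of dagger
spaces.

Let $B$ be the generic fibre of the weak completion of the smooth
$\OO$-scheme $\sum y_i^2=1$. The Gysin sequence for an affine quadric
shows that $H^n_{\HK}(B)$ is one dimensional and unramified, of weight
$n+1$ for $n$ odd and of weight $n$ for $n$ even. The substitution
$x_i=\sqrt t\,y_i$ exhibits $A$ as the twist of $B$, through the
involution $y\mapsto-y$, by the character $\chi_t$ of $K(\sqrt t)/K$.

We next make the de Rham cohomology of $B$ explicit. Put
$$\gamma=\frac{dy_1\wedge\dots\wedge dy_n}{2y_0}.$$
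For $g\in\Q[y_0,\dots,y_n]$, let $I(g)$ be the average of $g$ over the
real unit sphere. Then $I(y^\beta)=0$ unless $\beta=2\alpha$, and for
$|\alpha|=m$ we have
$$I(y^{2\alpha})=\frac{\prod_i(2\alpha_i-1)!!}{d_m},\qquad
d_m=(n+1)(n+3)\cdots(n+2m-1).$$
Clearly $I$ kills the multiples of $\sum y_i^2-1$. Since $\gamma$ is a
rotation invariant volume form on the sphere, Stokes' theorem gives
$I(g)=0$ whenever $g\gamma$ is exact.

Both the numerator and the denominator above have valuation
$m/(p-1)+O(\log m)$. So $|I(y^{2\alpha})|_p$ grows at most polynomially
in $m$, and $I$ extends continuously to the power series converging on
any polydisc of radius greater than $1$. Polynomials are dense, so the
extension still kills the ideal of $B$ and the exact forms. As $I(1)=1$,
the map $g\gamma\mapsto I(g)$ is an isomorphism $H^n_{\dR}(B)\cong K$.

In particular $\gamma$ spans $H^n_{\dR}(B)$, so that $y\mapsto-y$ acts
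on this space by $(-1)^{n+1}$. Therefore
$$H^n_{\HK}(A)\cong H^n_{\HK}(B)\otimes\chi_t^{\,n+1}.$$
Because $x$ is active, this line either has weight $n+1$ or is ramified.
By Theorem~\ref{HK}, restriction from $X$ to $A$ commutes with the Weil
group, and so it kills $D(H_p)^\flat$. We define $r_x$ to be this
restriction, followed by $I$ and by division by $(\sqrt t)^{n-1}$. Thus
$$r_x(\omega)=I\bigl(u(\sqrt t\,y)\bigr)
=u(0)+\sum_{m\geq1}\frac{t^m}{d_m}
\sum_{|\alpha|=m}u_{2\alpha}\prod_i(2\alpha_i-1)!!\,.$$

Since $v(t)\geq1$, it remains to see that $v(d_m)<m$ for all $m\geq1$.
If $p>n+1$, then
$$v(d_m)\leq v\bigl((n+2m-1)!\bigr)\leq\frac{n+2m-2}{p-1}
\leq\frac{p+2m-4}{p-1}<m,$$
the last inequality being equivalent to $(m-1)(p-3)+1>0$. If $p=n=3$,
then $d_m=2^m(m+1)!$, and $v(d_m)\leq m/2$.
\end{Proof}

We say that the nodes are {\it independent} if the map
$\omega\mapsto(\omega(x))_x$ from $H^0(\X,\omega_{\X/\OO})$ to
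$(\OO/p)^k$ is surjective. Putting the two lemmas together gives the
local result that we need.

\begin{theorem}\label{local}
\begin{enumerate}
\item If some section of $\omega_{\X/\OO}$ is non-zero at an active
node, then $D(H_p)^\sharp\neq0$.
\item Suppose that the nodes are independent. If $U$ is a quotient of
$H_p$ with $\Fil^nD(U)=0$, then $U$ is crystalline and $D(U)$ has
weights at most $n$.
\item Suppose that the nodes are independent. If $U$ is a
subrepresentation of $H_p$ with $\Fil^1D(U)=D(U)$, then $U$ is
crystalline and $D(U)$ has weights at least $n$.
\end{enumerate}
\end{theorem}

\begin{Proof}
Part (1) is immediate from Lemma~\ref{period}.

For (2), let $k'$ be the number of active nodes. The forms $r_x$ define
a map
$$r:D(H_p)^\sharp\longrightarrow\C_p^{k'}.$$
For each active node $x$, choose a section $\omega_x$ with value $1$ at
$x$ and $0$ at the other nodes. The matrix
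$\bigl(r_{x'}(\omega_x)\bigr)$ is congruent to the identity modulo $p$,
so it is invertible. The $\omega_x$ are therefore linearly independent
in $D(H_p)^\sharp$, and by Lemma~\ref{PL} they form a basis. Hence
$$\Fil^nD(H_p)\longrightarrow D(H_p)^\sharp$$
is surjective. The same is then true for the quotient $U$, which gives
$D(U)^\sharp=0$. So inertia acts trivially on $D(U)$, and its weights
lie in $\{n-1,n\}$. The monodromy operator lowers weights by $2$, and
must vanish. Thus $U$ is crystalline.

For (3), Poincar\'e duality makes $U^\vee(-n)$ a quotient of $H_p$, and
(2) applies to it.
\end{Proof}

\section{Proof of the main theorem}

We return to a Calabi-Yau threefold $X$ over $\Q$. Since the last
section needs a different $\ell$ at each bad prime, we first pass from
Frobenius polynomials to representations. We normalize $V_\ell(f)$ so
that geometric Frobenius at $q$ has characteristic polynomial
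$T^2-a_qT+q^3$. Its Hodge filtration then jumps at $0$ and $3$.

\begin{lemma}\label{occurs}
If $f$ occurs in $X$, then $V_\ell(f)$ is a constituent of $V_\ell(X)$
for every prime $\ell$.
\end{lemma}

\begin{Proof}
Extend scalars to $\C_\ell$, and let $G$ be the Zariski closure of the
image of $G_\Q$ on $V_\ell(f)\oplus V_\ell(X)$. Divisibility of monic
polynomials is a closed condition. So by Chebotarev's theorem, the
characteristic polynomial of each $g\in G$ on $V_\ell(f)$ divides its
characteristic polynomial on $V_\ell(X)$.

The Hodge-Tate decomposition gives a cocharacter $\mu$ of $G$
(see~\cite{Ser}), where $\mu(z)$ acts by $z^i$ on the piece of Hodge
degree $i$, for $0\leq i\leq3$. At $z=0$ it becomes a projector $e$,
which has rank one on each of the two spaces. Put
$$a(g)=\mathrm{tr}\bigl(ge\,|\,V_\ell(f)\bigr),\qquad
b(g)=\mathrm{tr}\bigl(ge\,|\,V_\ell(X)\bigr).$$
Apply the divisibility to $g\mu(z)$ and set $z=0$. We find that
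$T(T-a(g))$ divides a power of $T$ times $T-b(g)$. So $a(g)=b(g)$
whenever $a(g)\neq0$.

Suppose that $f$ does not have complex multiplication. The identity
component of $G$ is then irreducible on $V_\ell(f)$ (see~\cite{Rib}), so
$a$ does not vanish identically on any component of $G$. Hence $a=b$.
The right translates of $a$ span a copy of $V_\ell(f)$, while those of
$b$ span a subquotient of $V_\ell(X)$. This proves the lemma in this
case.

Otherwise $V_\ell(f)$ is irreducible and induced from a quadratic field
$F$, and the restriction of $a$ to $G_F$ is one of the two inducing
characters. It vanishes nowhere, so it equals $b$ on $G_F$. It is
therefore a constituent of $V_\ell(X)|_{G_F}$, and we conclude by
applying Frobenius reciprocity to the semisimplification of $V_\ell(X)$.
\end{Proof}

\subsection*{$X$ has nodal reduction at $p$}

Here we prove Theorem~\ref{level}. Let $\X$ be the given model over
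$\Z_p$. Assumption~\ref{ass} holds, and all the nodes are active.

The special fibre of $\X$ is connected and normal, hence integral, and
$\X$ is normal and Gorenstein. A generator of the canonical bundle of
$X$ has for divisor a multiple of the special fibre. After scaling by a
power of $p$, it therefore generates $\omega_{\X/\OO}$ everywhere. So
Theorem~\ref{local}(1) gives
\begin{equation}\label{nonzero}
D(V_p(X))^\sharp\neq0.
\end{equation}
Moreover, if $k=1$ the node is independent.

We claim that $D(V_p(f))^\sharp\neq0$. If $X$ is rigid, this
is~(\ref{nonzero}). If $k=1$, use Lemma~\ref{occurs} to choose
$G_\Q$-stable subspaces
$$U_1\subset U_2\subset V_p(X),\qquad U_2/U_1\cong V_p(f),$$
and put $U_3=V_p(X)/U_2$. As $h^{3,0}(X)=h^{0,3}(X)=1$, the Hodge
filtrations of $U_1$ and $U_3$ jump only at $1$ and $2$. By
Theorem~\ref{local}, both are crystalline at $p$. The weights of
$D(U_3)$ are at most $3$, and those of $D(U_1)$ are at least $3$.

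The determinant of $U_1$ is a Hodge-Tate character of $G_\Q$, so it is a
finite order twist of $\Q_p(-j)$ for some $j$. Purity at a good prime
gives $2j=3\dim U_1$. The weights of $D(U_1)$ thus have average $3$, and
so they all equal $3$. Hence $D(U_1)^\sharp=D(U_3)^\sharp=0$, and the
claim follows from~(\ref{nonzero}) by exactness.

If $p$ did not divide $N$, then $V_p(f)$ would be crystalline at $p$,
with Frobenius polynomial $T^2-a_pT+p^3$ (see~\cite{Sch}). The roots of
this polynomial have weight $3$, which contradicts the claim. So $p$
divides $N$.

Now take $\ell\neq p$. By Carayol~\cite{Car}, the exponent of $p$ in $N$
is the conductor exponent of $V_\ell(f)$ at $p$. Inertia acts
unipotently by Lemma~\ref{PL}, so this exponent is $1$. This proves the
first part.

For the second part, let $k=1$. When $\ell=p$, the remaining
constituents are those of $U_1$ and $U_3$, and they are crystalline.
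When $\ell\neq p$, the inertia invariants have codimension at most $1$
in $V_\ell(X)$. This codimension is at least the sum of the
corresponding codimensions for the constituents. Since $V_\ell(f)$ is
ramified at $p$, no other constituent is.

\subsection*{$X$ has at most one node at every prime}

We now prove Theorem~\ref{main}. A rigid $X$ is modular by
\cite{D-epi},~\cite{GY}. For the converse we use the following result of
Fontaine~\cite{F2}.

\begin{theorem}\label{font}
Let $U$ be a continuous finite dimensional representation of $G_\Q$ over
$\Q_7$. Suppose that it is unramified outside $7$, and crystalline at
$7$ with Hodge-Tate weights in $[0,3]$. Then every constituent of $U$ is
a power of the cyclotomic character.
\end{theorem}

Suppose that $f$ occurs in $X$ and that $X$ is not rigid. By
Lemma~\ref{occurs}, $V_7(f)$ is a constituent of $V_7(X)$. It has
multiplicity one because $h^{3,0}(X)=1$, so there is another constituent
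$U$.

At a prime $p$ of good reduction, $U$ is unramified if $p\neq7$ and
crystalline if $p=7$. By Theorem~\ref{level}(2), the same holds at the
primes where $X$ has a node. So Theorem~\ref{font} applies to $U$ (or to
its dual, according to the sign convention), and $U\cong\Q_7(-j)$ for
some integer $j$. This is impossible, since $U$ is pure of odd weight
$3$. Hence $X$ is rigid.

Finally, a prime of good reduction does not divide $N$, by~\cite{Car}.
Every other prime divides it exactly once, by Theorem~\ref{level}(1).

\subsection*{$X$ is a hypersurface}

It remains to prove Theorem~\ref{NL}. Let $p$ be a prime where the
reduction has $k\geq1$ nodes. Then $p>n+1$, so Assumption~\ref{ass}
holds. The dualizing sheaf of the model is $\OO(d-n-2)$. Any $k$
distinct points impose independent conditions on forms of degree at
least $k-1$, as one sees from products of linear forms. Since
$k\leq d-n-1$, the nodes are independent.

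Suppose that $n=2r+1$, so that $r\geq1$. By Theorem A of~\cite{ACV}, the
algebraic intermediate Jacobian has a model $J$ over $\Q$, and for every
$\ell$ there is an equivariant inclusion
$$H^1(J_{\bar\Q},\Q_\ell)(-r)\subset H^n(X_{\bar\Q},\Q_\ell).$$
The N\'eron-Ogg-Shafarevich criterion shows that $J$ has good reduction
wherever $X$ does.

At a nodal prime $p$, take $\ell=p$. The Hodge filtration of the left
side jumps only at $r$ and $r+1$, so this representation is crystalline
by Theorem~\ref{local}(3). An abelian variety whose $p$-adic Tate module
is crystalline has good reduction (\cite{CI}). Thus $J$ has good
reduction everywhere. By~\cite{F1} there is no such abelian variety over
$\Q$ other than $0$.

Suppose that $n=2r$. The codimension $r$ cycles on $X_{\bar\Q}$, modulo
homological equivalence, span a rational representation $M$ of $G_\Q$
with finite image. For every $\ell$ we have
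$$M\otimes\Q_\ell(-r)\subset H^n(X_{\bar\Q},\Q_\ell).$$
So $M$ is unramified at the primes of good reduction. At a nodal prime
$p$, Theorem~\ref{local}(3) shows that $M\otimes\Q_p$ is crystalline,
and a crystalline representation with finite image is unramified. By
Minkowski's theorem, $G_\Q$ acts trivially on $M$. In the other
codimensions, every class is a multiple of a power of the hyperplane
class.

\begin{remark}
The last proof also gives a finiteness statement over any number field
$F$. Fix $n$ and $d$, and a finite set $S$ of places containing those
which are ramified over $\Q$ or lie above a prime $p\leq n+1$. Consider
the smooth hypersurfaces over $F$ whose reduction at each place outside
$S$ is a hypersurface with at most $d-n-1$ singular points, all nodes.
Their bad primes are not bounded. Nevertheless, $J$ has good reduction
outside $S$ and $M$ is unramified outside $S$, and both have bounded
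dimension. So only finitely many abelian varieties $J$ arise,
by~\cite{Fal}. Likewise, by Hermite's theorem, one finite extension of
$F$ trivializes all the representations $M$.
\end{remark}

\section{Applications to examples}

Consider first the quintic threefolds, for which $h^{2,1}=101$. If a
prime divides the discriminant of an integral form exactly once, then
the reduction has a single singular point, and it is a node
(\cite{PS}). So Theorem~\ref{main} shows that no quintic threefold with
odd squarefree discriminant is modular.

The hypothesis of the theorem is weaker than this, because $v(t_x)$ may
be arbitrary. The quintics with more than one singular point, or with a
singular point which is not a node, form a locus of codimension two.
There are also smooth quintics over every prime field. By Ekedahl's
sieve~\cite{Eke}, the integral quintic forms which are smooth modulo $2$
and avoid that locus modulo every prime therefore have positive density.

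Theorem~\ref{level} can be compared with levels found by counting
points. Sch\"utt~\cite{Schu} constructs rigid threefolds from twisted
self-products of the modular elliptic surface of level $6$. Its singular
fibres may be placed at $\infty$, $0$, $1$ and $-8$, the last being of
type $I_1$. The twists $s\mapsto1-s$ and $s\mapsto1/(1-s)$ permute the
first three points, and send $-8$ to $9$ and to $1/9$. The two $I_1$
fibres thus meet modulo $17$ and modulo $73$ respectively, and there the
product acquires a node. The levels are $17$ and $73$.

For a non-rigid comparison, take the hypergeometric family with
parameters $(\frac14,\frac13,\frac23,\frac34)$, with its conifold point
placed at $1$. The fibre at $-4$ is found numerically in~\cite{BKSZ} to
carry a weight $4$ form of level $180$ and a weight $2$ form of level
$36$. This fibre meets the conifold point modulo $5$. The prime $5$
divides the first level once and does not divide the second, which is
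the pattern of Theorem~\ref{level}. (We offer this only as a consistency
check, and have not examined an integral model of this fibre.)

\begin{remark}
The prime $2$ is excluded for a specific reason. For a threefold node
$x_0x_1+x_2x_3=t$, the first correction term in the series of
Lemma~\ref{period} is a multiple of $t/2$. When $p=2$ and $v(t)=1$ this
can be a unit, and our argument no longer shows that the period is
non-zero.
\end{remark}

\end{document}
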